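\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Extremal indices for line segments]{A short proof of the extreme value law for line segments under hyperbolic toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a hyperbolic automorphism of the two-torus with positive eigenvalues, and let $\phi=-\log d(\cdot,L)$, where $L$ is a line segment. Carney, Holland and Nicol showed that the maxima of the time series $\phi\circ T^n$ obey a Gumbel law, and described its extremal index in six cases according to the position of $L$. We give a short self-contained proof. Reversing time removes the segments that point in the unstable direction, and one random translation separates the past of an orbit from its future. The proof needs no Markov partition, Fourier analysis or discrepancy bound, and quotes no mixing or limit theorem.
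\end{abstract}

\maketitle

\section{Introduction}

A map $T$ preserving a probability measure $\mu$, together with an observable $\phi$, defines a stationary time series $X_j=\phi\circ T^j$. Extreme value theory asks for the limit law of $M_n=\max\{X_0,\dots,X_{n-1}\}$. Large values occur when the orbit passes near the set where $\phi$ is maximized, so the answer depends on how that set returns to itself. When the set is one point and $T$ is a hyperbolic automorphism of $\T^2$, exceedances cluster exactly when the point is periodic \cite{CFFHN}.

Carney, Holland and Nicol \cite{CHN} replaced the point by a line segment $L$. Their main result, \cite[Theorem 2.1]{CHN}, covers every position of $L$, and shows that exceedances can cluster even if no point of $L$ is periodic. The purpose of this paper is to prove that theorem from first principles.

\subsection{Background on extreme value laws}

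Suppose that the thresholds $u_n$ satisfy $n\mu(X_0>u_n)\to\tau$. The series has \emph{extremal index} $\theta$ if then $\mu(M_n\le u_n)\to e^{-\theta\tau}$. Such a limit is usually derived from a mixing condition and a condition on short returns \cite{LLR}. In the presence of clusters, these conditions are imposed on the event that an exceedance is the last of its cluster \cite{OB,FFT}. We keep this outline. The simplification lies in how the conditions are checked.

\subsection{Earlier work on segments and other null sets}

In \cite{CHN} the mixing condition is obtained from exponential decay of correlations. One indicator is approximated by a Lipschitz function, and another by a function constant on the stable leaves of a Markov partition. Short returns are then examined case by case, and segments parallel to an eigenvector are handled with a discrepancy bound for rotations by quadratic irrationals.

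Haydn and Vaienti \cite{HV} and Yang \cite{Yang} proved compound Poisson laws for neighborhoods of general null sets, under hypotheses that must be verified in each example. Davis, Haydn and Yang \cite[Section 8]{DHY} found local escape rates at segments for the cat map, using a Markov partition and their theory of $\phi$-mixing measures. Shaabanian \cite[Theorem 5.8]{Sh} carried that approach to a range of time scales, including the one considered here. Earlier, Denker, Gordin and Sharova \cite{DGS} had combined the Chen--Stein method with the homoclinic structure of a toral automorphism, obtaining Poisson laws for targets that do not accumulate at periodic points.

\subsection{Organization of the paper}

Section~\ref{sec.statement} states the theorem, and Section~\ref{sec.proof} contains the whole proof. Section~\ref{sec.discussion} compares the argument with earlier ones and records where its ingredients come from.

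\section{Statement of Results}\label{sec.statement}

Let $T\in SL(2,\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$, with unit eigenvectors $v^+$ and $v^-$. It acts on $\T^2=\R^2/\Z^2$ and preserves Haar measure $\mu$. Let $d$ be the flat metric and $\pi:\R^2\to\T^2$ the projection. For $x\in\T^2$ and $h\in\R^2$ we write $x+h$ for $x+\pi(h)$.

A segment is a set
\[
L=\{p+tv:\ t\in I\},\qquad p\in\T^2,\quad |v|=1,\quad I=[a,b],\quad \ell=b-a>0.
\]
If $L$ runs more than once around a closed geodesic, we shorten $I$ to a single turn. Thus $t\mapsto p+tv$ is injective on $[a,b)$, and $\ell$ is the length of $L$.

We use two simple facts about the line $p+\R v$ when $v$ is an eigenvector. First, $t\mapsto p+tv$ is injective on $\R$, because the iterates of a nonzero integer vector under $T$ or $T^{-1}$ cannot tend to $0$. Second, the line contains at most one periodic point. Indeed, the difference of two such points is periodic and tends to $0$ under $T$ or $T^{-1}$, so it is $0$.

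By the \emph{periodic case} we mean that $v$ is an eigenvector and $p+\R v$ contains a periodic point. We then take $p$ to be that point, shifting $I$ accordingly, and let $q$ be its prime period. Define
\begin{equation}\label{eq.theta}
\theta=1-\frac{|I\cap\lambda^{-q}I|}{|I|}\quad\text{in the periodic case},\qquad \theta=1\quad\text{otherwise}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{CHN}}]\label{thm.main}
Let $\phi(x)=-\log d(x,L)$ and $M_n=\max_{0\le j<n}\phi\circ T^j$. For every $y\in\R$,
\begin{equation}\label{eq.main}
\lim_{n\to\infty}\mu\bigl(M_n\le y+\log n+\log(2\ell)\bigr)=\exp(-\theta e^{-y}),
\end{equation}
with $\theta$ given by \eqref{eq.theta}. In particular, with the cases numbered as in \cite{CHN}:
\begin{itemize}
\item[(1)] If $L$ is parallel to neither $v^+$ nor $v^-$, then $\theta=1$.
\item[(2,\,3)] If $L$ is parallel to $v^+$ or $v^-$ and its line has no periodic point, then $\theta=1$.
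\item[(4)] If $L$ is parallel to $v^+$ or $v^-$ and contains a point of prime period $q$, then $\theta=1-\lambda^{-q}$.
\item[(5,\,6)] Suppose that $L$ is parallel to $v^+$ or $v^-$, and that its line has a point of prime period $q$ outside $L$. Orient $v$ so that $0<a<b$. If $L\cap T^qL=\emptyset$, then $\theta=1$. Otherwise
\[
\theta=(1-\lambda^{-q})\,\frac{b}{b-a},
\]
and the values taken as $L$ varies are exactly those in $(1-\lambda^{-q},1]$.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{CHN} prints $\ell$ where \eqref{eq.main} has $\log(2\ell)$. This is a slip in the normalization: the $\epsilon$-neighborhood of $L$ has measure $2\ell\epsilon+O(\epsilon^2)$, so it is the threshold $u_n$ in \eqref{eq.main} that gives $n\mu(\phi>u_n)\to e^{-y}$. For the printed threshold, \eqref{eq.main} gives the limit $\exp(-2\ell e^{-\ell}\theta e^{-y})$.
\end{remark}

\begin{remark}
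In cases (5) and (6) the range stated in \cite{CHN} includes $1-\lambda^{-q}$. This value occurs at $a=0$, when the periodic point is an endpoint of $L$. Deleting that endpoint does not change $\phi$, so the value belongs to (5) and (6) if half-open segments are allowed. For $q=1$ and $L$ parallel to $v^+$, the expression $(1-\lambda^{-q})b/(b-a)$ already appears in the proof in \cite{CHN}.
\end{remark}

\section{Scheme of proof and verification of the conditions}\label{sec.proof}

Let $U=U_n$ be measurable sets with $n\mu(U)\to\tau>0$, and fix an integer $q\ge0$. We usually suppress the dependence on $n$. Put
\[
W_{i,m}=\bigcap_{j=i}^{m}T^{-j}(U^c),\qquad A=U\cap W_{1,q},\qquad g=q+2\lfloor\sqrt n\rfloor,
\]
where an empty intersection is $\T^2$. We use the following variants of the two conditions in \cite{FFT}.

\medskip
\noindent\textbf{Condition (M)} (mixing). $\displaystyle\sup_{m\ge g}\bigl|\mu(A\cap W_{g+1,m})-\mu(A)\mu(W_{g+1,m})\bigr|=o(1/n)$.

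\medskip
\noindent\textbf{Condition (R)} (short returns). $\displaystyle\sum_{j=1}^{g}\mu(A\cap T^{-j}U)=o(1/n)$.

\medskip
They give the limit law through a recursion of the kind used in \cite{HSV}.

\begin{proposition}\label{prop.law}
If \textup{(M)} and \textup{(R)} hold and $\mu(A)/\mu(U)\to\theta$, then $\mu(W_{0,n-1})\to e^{-\theta\tau}$.
\end{proposition}

\begin{proof}
Let $w_m=\mu(W_{1,m})=\mu(W_{0,m-1})$. For $m\ge g$,
\[
w_m-w_{m+1}=\mu(U\cap W_{1,m})=\mu(A\cap W_{1,m}).
\]
By (R), replacing $W_{1,m}$ by $W_{g+1,m}$ changes the last term by $o(1/n)$. By (M), the result is $\mu(A)\mu(W_{g+1,m})+o(1/n)$. This product differs from $\mu(A)w_m$ by at most $g\mu(U)^2=o(1/n)$. Hence
\[
w_{m+1}=(1-\mu(A))\,w_m+o(1/n),\qquad\text{uniformly in }m\ge g.
\]
Iterating gives $w_n=(1-\mu(A))^{n-g}w_g+o(1)$. Since $1-w_g\le g\mu(U)\to0$ and $n\mu(A)\to\theta\tau$, the proposition follows.
\end{proof}

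\subsection{Proof of Theorem~\ref{thm.main}: reduction to a parallelogram}\label{sec.reduction}

The maximum of $\phi$ over the first $n$ points of a $T^{-1}$-orbit is $M_n\circ T^{-(n-1)}$, which has the same law as $M_n$. Replacing $T$ by $T^{-1}$ exchanges $v^+$ and $v^-$ and leaves \eqref{eq.theta} unchanged. So in proving \eqref{eq.main} we may assume that
\[
v\text{ is not parallel to }v^+.
\]
In the periodic case we then have $Tv=\lambda^{-1}v$. Outside the periodic case we set $q=0$.

Let $u_n$ be the threshold in \eqref{eq.main}, and put
\[
\tau=e^{-y},\qquad \epsilon=e^{-u_n}=\frac{\tau}{2\ell n},\qquad \delta=\frac{\epsilon}{|\det(v,v^+)|}.
\]
We thicken $L$ in the unstable direction:
\[
\Phi_n(t,s)=p+tv+s\delta v^+,\qquad Q=I\times[-1,1],\qquad U=\Phi_n(Q).
\]
Thus $U=\pi(K)$ for a parallelogram $K\subset\R^2$ of base $\ell$, height $2\epsilon$ and bounded diameter. From now on $n$ is large, and $C$ denotes constants depending only on $T$, $L$ and $y$.

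Up to a null set, $U$ agrees with $\{\phi>u_n\}=\{d(\cdot,L)<\epsilon\}$ outside two discs of radius $O(1/n)$ about the endpoints of $L$. Therefore
\begin{equation}\label{eq.ends}
\mu(M_n\le u_n)=\mu(W_{0,n-1})+n\cdot O(n^{-2}).
\end{equation}

If $\Phi_n(t,s)=\Phi_n(t',s')$, then $(t-t')v+(s-s')\delta v^+\in\Z^2$. When the parameters lie in a fixed bounded set, only finitely many integer vectors can occur here, and those off the line $\R v$ are excluded once $\delta$ is small. So on any fixed bounded set, for large $n$,
\begin{equation}\label{eq.inj}
\Phi_n(t,s)=\Phi_n(t',s')\quad\Longrightarrow\quad s=s'\ \text{ and }\ p+tv=p+t'v.
\end{equation}
In particular $\Phi_n$ is injective on $[a,b)\times[-1,1]$, and its Jacobian is the constant $\epsilon$. Hence $\mu(U)=\tau/n$, and $\Phi_n$ carries normalized area on $Q$ to $\mu(\,\cdot\mid U)$.

\subsection{Checking condition (M)}

Write $\xi_j=\one_U\circ T^j$ for $j\in\Z$.

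\begin{lemma}\label{lem.mix}
Let $i\in\Z$ and $k\ge1$. If the event $E$ is determined by $(\xi_j)_{j\le i-k}$ and the event $F$ by $(\xi_j)_{j\ge i+k}$, then
\[
|\mu(E\cap F)-\mu(E)\mu(F)|\le C\lambda^{-k}.
\]
\end{lemma}

\begin{proof}
By invariance we may take $i=0$. Choose $x$ with law $\mu$, and independently choose $z=\alpha v^++\beta v^-$ uniformly in the square $[0,1)^2$. Set
\[
x'=x-\alpha v^+,\qquad x''=x+\beta v^-=x'+z.
\]
Given $z$, the point $x'$ has law $\mu$, so $x'$ is independent of $z$. As $\pi(z)$ has law $\mu$, the point $x''=x'+z$ has law $\mu$ given $x'$. Thus $x'$ and $x''$ are \emph{independent}, each with law $\mu$.

On the other hand, $x'$ follows the past of $x$ and $x''$ follows its future:
\[
T^{-j}x'=T^{-j}x-\lambda^{-j}\alpha v^+,\qquad T^jx''=T^jx+\lambda^{-j}\beta v^-.
\]
Since $K$ is convex, each line parallel to a vector $h$ meets $K\triangle(K+h)$ in length at most $2|h|$. Hence
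\[
\mu\bigl(U\triangle(U+h)\bigr)\le\operatorname{area}\bigl(K\triangle(K+h)\bigr)\le 2|h|\operatorname{diam}K.
\]
Condition on $z$, and note that $\alpha$ and $\beta$ are bounded. It follows that each of the events $\xi_{-j}(x')\ne\xi_{-j}(x)$ and $\xi_j(x'')\ne\xi_j(x)$ has probability at most $C\lambda^{-j}$. Summing over $j\ge k$, we see that the events
\[
\{x\in E\cap F\}\qquad\text{and}\qquad\{x'\in E,\ x''\in F\}
\]
coincide outside a set of probability at most $C\lambda^{-k}$. Their probabilities are $\mu(E\cap F)$ and $\mu(E)\mu(F)$.
\end{proof}

Condition (M) follows on taking $k=\lfloor\sqrt n\rfloor$, $i=q+k$, $E=A$ and $F=W_{g+1,m}$.

\subsection{Checking condition (R)}

We need a bound valid at every time $j$, and a limit at each fixed time.

\begin{lemma}\label{lem.all}
For all $j\ge1$ we have $\mu(T^{-j}U\mid U)\le C(\lambda^{-j}+1/n)$.
\end{lemma}

\begin{proof}
Fix $t\in I$. As $s$ runs over $[-1,1]$, the point $T^j\Phi_n(t,s)$ moves at constant speed along a segment of direction $v^+$ and length $r=2\delta\lambda^j$. A lift of this segment to $\R^2$ meets at most $C(r+1)$ integer translates of $K$, and meets each in length at most $2\delta$. So the proportion of $s$ for which the point lies in $U$ is at most
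\[
2\delta\, C(r+1)/r=C(2\delta+\lambda^{-j}).
\]
Now average over $t$.
\end{proof}

\begin{lemma}\label{lem.fixed}
As $n\to\infty$ we have $\mu(A\mid U)\to\theta$, and $\mu(A\cap T^{-j}U\mid U)\to0$ for each fixed $j\ge1$.
\end{lemma}

\begin{proof}
If we are in the periodic case and $q$ divides $j$, put
\[
D_j=\{(t,s)\in Q:\ (\lambda^{-j}t,\lambda^js)\in Q\}.
\]
In all other situations put $D_j=\emptyset$. We claim that
\begin{equation}\label{eq.claim}
\xi_j\circ\Phi_n\to\one_{D_j}\quad\text{almost everywhere on }Q.
\end{equation}

In the first situation, $T^j\Phi_n(t,s)=\Phi_n(\lambda^{-j}t,\lambda^js)$. Since $t\mapsto p+tv$ is injective on $\R$, \eqref{eq.inj} shows that for large $n$ this point lies in $U=\Phi_n(Q)$ exactly when $(t,s)\in D_j$.

In the other situations, $T^j(p+tv)\in L$ for at most finitely many $t\in I$. Indeed, if $v$ is not an eigenvector, then $T^jL$ and $L$ are compact segments with different directions. If $Tv=\lambda^{-1}v$, a single such $t$ would give $T^jp=p+cv$ for some $c\in\R$. Then $T^j$ would fix $p+c(1-\lambda^{-j})^{-1}v$, which puts us in the periodic case with $q$ dividing $j$. For every remaining $t$, the points $T^j\Phi_n(t,s)$ converge to $T^j(p+tv)\notin L$, so they lie outside $U$ for large $n$. This proves \eqref{eq.claim}.

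Outside the periodic case $A=U$ and $\theta=1$, and the lemma follows by bounded convergence. In the periodic case $D_j\subset D_q$ for all $j$, because $D_j$ is empty for $j<q$, while for $j\ge q$ the number $\lambda^{-q}t$ lies between $t$ and $\lambda^{-j}t$ and $|\lambda^qs|\le|\lambda^js|$. So, almost everywhere on $Q$,
\[
\one_A\circ\Phi_n\to\one_{Q\setminus D_q},\qquad \one_{A\cap T^{-j}U}\circ\Phi_n\to0.
\]
The rectangle $D_q=(I\cap\lambda^qI)\times[-\lambda^{-q},\lambda^{-q}]$ occupies the fraction $|I\cap\lambda^{-q}I|/|I|=1-\theta$ of $Q$. Bounded convergence again finishes the proof.
\end{proof}

Fix $J$. Apply Lemma~\ref{lem.fixed} for $j\le J$, and Lemma~\ref{lem.all} with $A\subset U$ for $j>J$. Since $g/n\to0$,
\[
\limsup_{n\to\infty}\ \sum_{j=1}^g\mu(A\cap T^{-j}U\mid U)\le C\lambda^{-J}.
\]
As $J$ is arbitrary and $\mu(U)=\tau/n$, condition (R) holds. Proposition~\ref{prop.law} and \eqref{eq.ends} now give \eqref{eq.main}.

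\subsection{Values of the extremal index}

It remains to read off the listed cases from \eqref{eq.theta}; here $v$ may again be parallel to $v^+$. Cases (1)--(3) are immediate. In case (4) we have $0\in I$, so $\lambda^{-q}I\subset I$ and $\theta=1-\lambda^{-q}$.

In cases (5) and (6), $T^q$ acts on the parameter $t$ as multiplication by $\lambda^{\pm q}$. So $L\cap T^qL$ is empty exactly when $I\cap\lambda^{-q}I$ is empty, and then $\theta=1$. Otherwise $a\le\lambda^{-q}b$ and $I\cap\lambda^{-q}I=[a,\lambda^{-q}b]$, which gives
\[
\theta=\frac{1-\lambda^{-q}}{1-a/b}.
\]
As $a/b$ runs over $(0,\lambda^{-q}]$, this runs over $(1-\lambda^{-q},1]$. The proof of Theorem~\ref{thm.main} is complete. \qed

\section{Discussion: comparison with earlier arguments}\label{sec.discussion}

The unstable direction is singled out in \cite{CHN} as the most delicate case. Time reversal is used there once, to reduce the nonperiodic stable case to the unstable one. It is set aside in the periodic case, because the set $A$ depends on the direction of time. We apply it the other way round, and to the law of $M_n$, before $A$ is defined. Every unstable line then crosses $K$ in length $O(1/n)$, so the crude count in Lemma~\ref{lem.all} replaces the discrepancy bound. Slicing along unstable leaves is standard, as is separating finitely many return times from a summable tail; see \cite{HV}.

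Lemma~\ref{lem.mix} replaces decay of correlations, the Markov partition and both approximation steps. Its conclusion is a form of the classical weak Bernoulli property \cite{Bowen}, and only its short proof is offered here. Its closest relatives are the homoclinic method of \cite{DGS} and coupling along stable leaves, for which see \cite{Liv}. Splitting a vector of a bounded fundamental domain into stable and unstable parts is also a familiar device; see for instance \cite[Section 2.5]{Leu}. What shortens the argument is that $x'$ and $x''$ are exactly independent after one step, so no equidistribution estimate is needed.

That step uses the group structure of the torus. The separate theorems of \cite{CHN} on dispersing billiards and coupled expanding maps are not reproved here.

\end{document}
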